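# A Short Proof of the Capacity Theorem for Quadratically Constrained Myopic Adversarial Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A power-limited jammer sees the transmitted codeword through Gaussian noise and then adds a vector of his choice. Zhang, Vatedka, Jaggi and Sarwate determined the capacity of this channel without common randomness over a range of parameters, and bounded it elsewhere. We give a short, self-contained proof of their theorem. Achievability reduces to four first-moment estimates. They show that the usual random-coding union bound stays small when any $2n$ codewords are fixed, so its $n$th moment is small enough to handle all jamming vectors at once. No list-decoding, oracle or grid argument is needed.

The original statement requires one correction. Its capacity formula is asserted on a closed region, and we show that it is false on the boundary curve of that region. Every other assertion of the theorem is proved.

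## I. Introduction and prior work

Alice sends a message to Bob over $n$ uses of a real additive channel. The additive term is chosen by a jammer, James, who knows the code and has seen a noisy copy of the entire codeword. Such a jammer is called *myopic*.

The model is an arbitrarily varying channel [1], and it lies between two classical cases. If James sees the codeword exactly, reliable communication is a sphere-packing problem. That capacity is open, and early bounds are due to Blachman [2] and Rankin [3]. If James sees nothing and has less power than Alice, he is no worse than Gaussian noise, as shown by Hughes and Narayan [4] and by Csiszár and Narayan [5].

Sarwate [6] found the myopic capacity when Alice and Bob share unlimited secret randomness. Over discrete alphabets, Dey, Jaggi and Langberg [7] showed how to do without shared randomness when James's view is noisy enough. Zhang, Vatedka, Jaggi and Sarwate [8] did so under quadratic constraints, and their theorem is the subject of this paper. The monograph [9] surveys the area.

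The problem is as follows. Fix $P,N>0$ and $\sigma^2\ge0$.

- Alice encodes a uniform message $m\in\{1,\dots,M\}$ as $x\in\mathbb R^n$ with $\|x\|^2\le nP$.
- James observes $z=x+g$, where $g\sim\mathcal N(0,\sigma^2I)$ is independent noise. Using $z$, the code and private randomness, he chooses $s$ with $\|s\|^2\le nN$.
- Bob estimates $m$ from $y=x+s$. He shares no randomness with Alice.

Let $P_e$ be the supremum, over James's strategies, of the probability that Bob is wrong. A rate $R$ is *achievable* if there are codes with $M\ge2^{nR}$ and $P_e\to0$. The *capacity* $C$ is the supremum of achievable rates. Our codes are deterministic, while our converses allow Alice and Bob private randomness. All results therefore hold for both deterministic and stochastic codes.

### A. Organization of the paper

Sec. II outlines the argument and Sec. III relates it to earlier proofs. Secs. IV and V contain notation and standard facts, and Sec. VI states the results. The converses are proved in Secs. VII and VIII, and achievability in Sec. IX. Appendix A proves the standard facts. Appendix B justifies the correction and is not used in the proof of the theorem.

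## II. Overview of results and proof techniques

### A. Overview of results

The regimes are easiest to describe through
$$D=\frac{P\sigma^2}{P+\sigma^2},\qquad N_0=\frac{P^2}{2P-D},$$
which satisfy $D<N_0<P$. Here $D$ is James's mean squared error in estimating a Gaussian input of power $P$.

For $N<D$, the capacity equals Sarwate's shared-randomness capacity $C_{\rm rand}$. For $N\ge N_0$ it is zero. In between, it lies between the Gilbert–Varshamov rate and $C_{\rm rand}$.

### B. Proof techniques for converse results

The bound $C\le C_{\rm rand}$ comes from the scale-and-babble attack, which makes the channel Gaussian.

For zero capacity, James splits his observation into two looks with independent noises. He uses the first to sample a plausible false codeword. He uses the second to make $y$ symmetric in the true and false codewords.

### C. Proof techniques for achievability results

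Codewords are uniform in a ball. Bob looks for a codeword that is close both to $y$ and to a fixed multiple $\beta y$. The second test rejects random codewords. The first rejects any particular codeword that James aims at, because $N<D$.

For fixed $z$ and $s$, the union bound on the error is a sum $F$ whose terms each involve at most two codewords. Its mean is exponentially small, and remains so when any $2n$ codewords are fixed arbitrarily. This gives $\mathbb E F^n\le\eta^n$ with $\eta$ exponentially small. Maximizing over a net of $O(\sqrt n)^n$ jamming vectors then costs only a factor $O(\sqrt n)$.

## III. Comparison with other works

The only earlier proof of the theorem that we know is the one in [8]. Its achievability part, in Secs. X and XI there, extends the method of [7]. The table shows what replaces each step.

| In [8] | Here |
|---|---|
| Net for $z$, thin strips, quasi-uniformity, oracle-given sets | One likelihood ratio, integrated over $z$ |
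| Typical radius of a decoding cap, with quantization errors | The triangle inequality and a quadratic in $\beta$ |
| Myopic, blob and reverse list-decoding, each with superexponential concentration | The first-moment estimates (E1)–(E4) |
| Two error types and a grid argument | One moment bound (Lemma 11) |

Two insights of [7], [8] are retained. The rate should exceed the capacity of James's channel, and no single codeword should be confusable with many of those that James finds plausible. They appear as (E1) and (E3).

Lemma 11 is the moment argument that Janson, Oleszkiewicz and Ruciński [10] used for subgraph counts; see also Harel, Mousset and Samotij [11]. The closest coding argument we know is Langberg's [12] for binary oblivious channels. It controls the number of codewords disturbed by a fixed error vector, using list-decodability and Vu's concentration inequality. Scaling $y$ before decoding is familiar from Erez and Zamir [13].

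Scale-and-babble is taken from [6], [8]. Our symmetrization applies the push attack of [8], itself inspired by Li et al. [14], after a localization in the style of Elias and Bassalygo. Splitting one Gaussian observation into two is a standard device. The localization also covers the endpoint $N=N_0$, where the estimate in [8, Sec. IX-B] lacks the slack it needs.

## IV. Notation

Logarithms are binary, and $n$ is assumed large. We write $\mathcal B(r)$ for the closed ball of radius $r$ about the origin and $\varphi_v$ for the density of $\mathcal N(0,vI)$. Implied constants may depend on fixed scalars such as $P,N,\sigma,R,\delta$, but never on the code or on any vector. Put
$$\alpha=\frac{P}{P+\sigma^2},\qquad \gamma=\sqrt{N(P-D)}=P\sqrt{\frac{N}{P+\sigma^2}}.$$
Note that $\alpha^2(P+\sigma^2)=P-D$, and that $1+P/\sigma^2=P/D$ when $\sigma>0$.

## V. Preliminaries

**The rates.** For $N<P$ define
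$$C_{\rm rand}=\frac12\log\frac P\Delta,\qquad 
\Delta=\begin{cases}N,&N+D\le P,\\[2pt] \dfrac{ND}{P+N-2\gamma},&N+D\ge P.\end{cases}\tag{1}$$
The two cases are the two rates of [8], namely
$$\frac12\log\frac PN\qquad\text{and}\qquad\frac12\log\frac{(P+\sigma^2)(P+N)-2P\sqrt{N(P+\sigma^2)}}{N\sigma^2}.$$

Consider the quadratic
$$q(\beta)=\Big((1-\beta)\sqrt{P-D}+\beta\sqrt N\Big)^2+(1-\beta)^2D=P-2\beta(P-\gamma)+\beta^2(P+N-2\gamma).$$
We claim that
$$q(\beta)=\Delta\le N\quad\text{for some }\beta\in[0,1].\tag{2}$$
If $N+D\le P$, take $\beta=1$. Otherwise $\gamma<N$, so the minimizer $\beta=(P-\gamma)/(P+N-2\gamma)$ lies in $[0,1]$. The minimum is $(PN-\gamma^2)/(P+N-2\gamma)=\Delta$, and it is at most $q(1)=N$.

**Linear estimation.** If $\|x\|^2\le nP$ and $z\sim\mathcal N(x,vI)$, then
$$\mathbb E\Big\|x-\frac{P}{P+v}z\Big\|^2=\frac{v^2\|x\|^2+nP^2v}{(P+v)^2}\le n\frac{Pv}{P+v}.\tag{3}$$

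**Standard bounds.** The next three statements are proved in Appendix A.

**Fact 1.** *Let $V\sim\mathcal N(\mu,vI)$ with $v\ge0$, so that $\mathbb E\|V\|^2=\|\mu\|^2+nv$. The following hold uniformly in $\mu$ and $v$.*

*(i) For fixed $\delta>0$, we have $\big|\|V\|^2-\mathbb E\|V\|^2\big|\le\delta\,\mathbb E\|V\|^2$ except with probability $2^{-\Omega(n)}$.*

*(ii) We have $\|V\|^2\le\mathbb E\|V\|^2$ with probability at least $1/5$.*

For a noise variance $v>0$ and a slack $\delta>0$, put
$$w_z(x)=\frac{\varphi_v(z-x)}{\varphi_{P+v}(z)},\qquad W=e^{\delta n}\Big(1+\frac Pv\Big)^{n/2},\qquad \mathcal Z=\mathcal B\big(\sqrt{n(1+\delta)(P+v)}\big).$$

**Lemma 2.** *Let $x$ be the output of any encoder, and let $z$ be $x$ plus independent $\mathcal N(0,vI)$ noise.*

*(i) Except with probability $2^{-\Omega(n)}$, we have $z\in\mathcal Z$ and $w_z(x)\le W$.*

*(ii) (Strong converse.) If $M\ge2^{nR}$ with $R>\frac12\log(1+P/v)$, then any guess of $m$ from $z$ is correct with probability $o(1)$.*

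**Lemma 3** (Blachman [2]). *We have $C\ge R_{\rm GV}$, where $R_{\rm GV}=\frac12\log\frac{P^2}{4N(P-N)}$ if $P\ge2N$, and $R_{\rm GV}=0$ otherwise.*

## VI. Formal statements of main results

**Theorem 4.** *The capacity without common randomness satisfies the following.*

*(a) If $N<D$, then $C=C_{\rm rand}$.*

*(b) If $N\ge N_0$, and in particular if $N\ge P$, then $C=0$.*

*(c) If $D\le N\le N_0$, then $R_{\rm GV}\le C\le C_{\rm rand}$.*

To compare this with the statement in [8, Sec. VI], observe that for $N<P$,
$$\begin{aligned}
N\le D&\iff \frac{\sigma^2}{P}\ge\frac1{1-N/P}-1,\\
N+D\le P&\iff \frac{\sigma^2}{P}\le\frac1{N/P}-1,\\
N\ge N_0&\iff \frac{\sigma^2}{P}\le\frac1{1-N/P}-2.
\end{aligned}$$
The only difference is that [8] also asserts (a) at $N=D$. That case is false, for deterministic and for stochastic codes.

**Proposition 5.** *If $N=D$, then $C<\frac12\log(P/N)\le C_{\rm rand}$.*

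The proof is in Appendix B. This jump is the analogue of the one at $N=P$ for a jammer who sees nothing [5].

Theorem 4 rests on three lemmas, proved in Secs. VII, VIII and IX respectively.

**Lemma 6.** *If $N<P$, then $C\le C_{\rm rand}$.*

**Lemma 7.** *If $D<Q<P$ and $Q^2/(2Q-D)<N$, then $C\le\frac12\log(P/Q)$.*

**Lemma 8.** *If $N<D$, then every $R<C_{\rm rand}$ is achieved by deterministic codes with $P_e=2^{-\Omega(n)}$.*

*Proof of Theorem 4.* Lemmas 6 and 8 give (a), and Lemmas 3 and 6 give (c). The function $Q^2/(2Q-D)$ is strictly increasing on $(D,P]$ and equals $N_0$ at $Q=P$. So if $N\ge N_0$, Lemma 7 applies to every $Q\in(D,P)$. Letting $Q\uparrow P$ gives (b). ∎

## VII. Lemma 6: Converse by scale-and-babble

In all converse arguments, James *proposes* a vector $s$. He sends it if $\|s\|^2\le nN$, and sends $0$ otherwise. We write $y=x+s$ for the output that the proposal would produce.

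Let $a=\min\{N,\gamma\}/P$. Then $a<1$, $a^2P<N$ and $a^2(P+\sigma^2)\le N$. James proposes $-az$ plus independent Gaussian noise of variance $N-a^2(P+\sigma^2)$ per coordinate. Given $(m,x)$,
$$s\sim\mathcal N\big(-ax,\,(N-a^2P)I\big).$$
Its second moment is at most $nN$. By Fact 1(ii), the proposal is sent with probability at least $1/5$.

Moreover, $y/(1-a)$ is $x$ plus independent Gaussian noise of variance $v=(N-a^2P)/(1-a)^2$. Since $N\le\gamma$ exactly when $N+D\le P$, substituting $a$ gives
$$1+\frac Pv=\frac{P+N-2aP}{N-a^2P}=\frac P\Delta .$$
If $R>C_{\rm rand}$, Lemma 2(ii) shows that Bob's decoder, applied to $y$, is correct with probability $o(1)$. Hence $P_e\ge1/5-o(1)$. ∎

## VIII. Lemma 7: Converse by symmetrization

### A. Symmetry and Plotkin averaging

**Claim 9.** *Suppose that James proposes $s$, that $\|s\|^2\le nN$ on an event $\mathcal E$, and that $m'$ is a random message such that $(m,y,1_{\mathcal E})$ and $(m',y,1_{\mathcal E})$ have the same law. Then*
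$$2P_e\ge\mathbb P(\mathcal E)-\mathbb P(m'=m).$$

*Proof.* Let $\hat m$ be the decoder's output on $y$. Then $P_e\ge\mathbb P(\mathcal E,\hat m\ne m)=\mathbb P(\mathcal E,\hat m\ne m')$. These two probabilities sum to at least $\mathbb P(\mathcal E,m\ne m')$. ∎

**Claim 10.** *Let $(u,1_{\mathcal T})$ and $(u',1_{\mathcal T'})$ be conditionally i.i.d. given a random variable $\xi$, with $\|u\|\le r$ on $\mathcal T$. For $r,\delta>0$, the event*
$$\mathcal H=\mathcal T\cap\mathcal T'\cap\{\langle u,u'\rangle\ge-\delta r^2\}$$
*has probability at least $\frac{\delta}{1+\delta}\mathbb P(\mathcal T)^2$. On $\mathcal H$, for all $a\in[0,1]$,*
$$\|(1-a)u'-au\|^2\le(1+\delta)\big((1-a)^2+a^2\big)r^2.$$

*Proof.* We have
$$0\le\mathbb E\big\|\mathbb E[u1_{\mathcal T}\mid\xi]\big\|^2=\mathbb E\big[\langle u,u'\rangle1_{\mathcal T\cap\mathcal T'}\big]\le r^2\big((1+\delta)\mathbb P(\mathcal H)-\delta\,\mathbb P(\mathcal T\cap\mathcal T')\big).$$
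Also $\mathbb P(\mathcal T\cap\mathcal T')=\mathbb E[\mathbb P(\mathcal T\mid\xi)^2]\ge\mathbb P(\mathcal T)^2$. For the last assertion, expand the square and use $2a(1-a)\le(1-a)^2+a^2$. ∎

### B. The attack

Let $R>\frac12\log(P/Q)$, and fix $\delta>0$ with $(1+\delta)^3Q^2/(2Q-D)\le N$.

*Two looks.* Put $v_1=PQ/(P-Q)$. This exceeds $\sigma^2=PD/(P-D)$, so we may set $\lambda=\sqrt{v_1-\sigma^2}>0$. James draws $h\sim\mathcal N(0,I)$ and forms
$$z_1=z+\lambda h=x+g_1,\qquad z_2=z-\frac{\sigma^2}{\lambda}h=x+g_2.$$
The noises $g_1,g_2$ are jointly Gaussian and uncorrelated, hence independent. Their variances are $v_1$ and $v_2=\sigma^2v_1/\lambda^2=QD/(Q-D)$.

*The false codeword.* With fresh randomness, James samples $(m',x')$ from the conditional law of $(m,x)$ given $z_1$. Since $1+P/v_1=P/Q$, Lemma 2(ii) gives $\mathbb P(m'=m)=o(1)$.

*The push.* Put
$$c=\frac{P}{P+v_1}z_1,\qquad u=x-c,\qquad u'=x'-c,\qquad a=\frac{Q-D}{2Q-D}.$$
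James proposes $s=(1-a)u'-a(z_2-c)$. Thus
$$s=(1-a)u'-au-ag_2,\qquad y=c+(1-a)(u+u')-ag_2.$$
Let $s'=(1-a)u-au'-ag_2$, and let $\mathcal E$ be the event that $\|s\|^2$ and $\|s'\|^2$ are both at most $nN$.

The pairs $(m,x)$ and $(m',x')$ are i.i.d. given $z_1$, and $g_2$ is independent of $(m,x,m',x',z_1)$. Swapping the pairs therefore preserves the joint law. It also fixes $y$ and $\mathcal E$, so Claim 9 applies.

*The power.* Let $r^2=n(1+\delta)Q$ and $\mathcal T=\{\|u\|\le r\}$. By (3) and Fact 1(i), $\mathbb P(\mathcal T)\to1$. Given any $(u,u')$ in the event $\mathcal H$ of Claim 10, both $s$ and $s'$ are isotropic Gaussian vectors with second moment at most
$$n(1+\delta)^2\big[(1-a)^2Q+a^2(Q+v_2)\big]=n(1+\delta)^2\frac{Q^2}{2Q-D}\le\frac{nN}{1+\delta}.$$
Fact 1(i) gives $\mathbb P(\mathcal E)\ge\mathbb P(\mathcal H)-o(1)$. Hence $2P_e\ge\frac{\delta}{1+\delta}-o(1)$, and $R$ is not achievable. ∎

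## IX. Lemma 8: Achievability in the sufficiently myopic regime

### A. Coding scheme

Let $N<D$, so that $\sigma>0$ and $N<P$. By (2), $\Delta<D$. Any rate below an achievable rate is achievable, so we may assume $\frac12\log(P/D)<R<C_{\rm rand}$. Fix $\delta>0$ so small that
$$e^{2\delta}\frac PD<2^{2R}<\frac{P}{(1+\delta)^3\Delta},\qquad N<(1-\delta)D.\tag{4}$$
Take $\beta$ from (2), and put $r_1=\sqrt{nN}$ and $r_2=\sqrt{n(1+\delta)^3\Delta}$.

**Codebook.** Draw $M=\lceil2^{nR}\rceil$ codewords $x_1,\dots,x_M$ independently and uniformly from $\mathcal B(\sqrt{nP})$.

**Decoder.** Bob outputs the first $j$ with
$$\|x_j-y\|\le r_1\quad\text{and}\quad\|x_j-\beta y\|\le r_2.$$
If there is none, he outputs $1$.

### B. Error events

Let $\mathcal S$ be a maximal subset of $\mathcal B(r_1)$ with pairwise distances greater than $1$. Every admissible jamming vector is within distance $1$ of $\mathcal S$. Comparing volumes gives $|\mathcal S|\le(1+2r_1)^n$. For $s\in\mathcal S$ define
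$$\begin{aligned}
A_s(x)&=1\{\|x-\beta(x+s)\|>r_2-1\},\\
B_s(x,x')&=1\{\|x'-(x+s)\|\le r_1+1,\ \ \|x'-\beta(x+s)\|\le r_2+1\}.
\end{aligned}$$

The true codeword always passes Bob's first test. So an error means that it fails the second test, or that another codeword passes both. If Alice sends $x_m$ and James's vector is within distance $1$ of $s$, an error therefore forces $A_s(x_m)+\sum_{j\ne m}B_s(x_m,x_j)\ge1$.

Take $w_z$, $W$ and $\mathcal Z$ from Sec. V with $v=\sigma^2$, and let $\bar w_z=w_z1\{w_z\le W\}$. Set
$$F_{z,s}=\frac1M\sum_{m}\bar w_z(x_m)\Big(A_s(x_m)+\sum_{j\ne m}B_s(x_m,x_j)\Big).$$
For a fixed codebook, $(m,z)$ has joint density $\varphi_{P+\sigma^2}(z)\,w_z(x_m)/M$. Given $z$, James's choice is independent of $m$. Hence Lemma 2(i) gives, for every codebook,
$$P_e\le2^{-\Omega(n)}+\int_{\mathcal Z}\varphi_{P+\sigma^2}(z)\,\max_{s\in\mathcal S}F_{z,s}\,dz.\tag{5}$$

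### C. Four first-moment estimates

Let $X$ be uniform on $\mathcal B(\sqrt{nP})$. On this ball $\varphi_P\ge(2\pi eP)^{-n/2}$. So the density of $X$ is at most $\kappa\varphi_P$, where by Stirling's formula
$$\kappa=\frac{(2\pi eP)^{n/2}}{\operatorname{vol}\mathcal B(\sqrt{nP})}=\Big(\frac{2e}{n}\Big)^{n/2}\Gamma\Big(\frac n2+1\Big)=O(\sqrt n).$$
Bayes' rule for Gaussians reads $\varphi_P(x)w_z(x)=\varphi_D(x-\alpha z)$. Therefore, for every $f\ge0$,
$$\mathbb E[\bar w_z(X)f(X)]\le\kappa\,\mathbb E f(V),\qquad V\sim\mathcal N(\alpha z,DI).\tag{6}$$

We now show that there is an $\varepsilon=2^{-\Omega(n)}$ such that the following hold for all $z\in\mathcal Z$, $s\in\mathcal S$ and $x\in\mathbb R^n$.

**(E1)** $\bar w_z(x)/M\le\varepsilon$.

Indeed, $\bar w_z\le W=(e^{2\delta}P/D)^{n/2}$, and (4) applies.

**(E2)** $M\,\mathbb E B_s(x,X)\le\varepsilon$.

The second condition in $B_s$ confines $X$ to a ball of radius $r_2+1$. This has probability at most $\big((r_2+1)/\sqrt{nP}\big)^n$, and (4) applies.

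**(E3)** $\mathbb E[\bar w_z(X)B_s(X,x)]\le\varepsilon$.

By (6), the left side is at most $\kappa\,\mathbb P(\|V+s-x\|\le r_1+1)$. The vector $V+s-x$ has second moment at least $nD$, while $(r_1+1)^2<(1-\delta)nD$. Apply Fact 1(i).

**(E4)** $\mathbb E[\bar w_z(X)A_s(X)]\le\varepsilon$.

Since $z\in\mathcal Z$, we have $\|\alpha z\|^2\le n(1+\delta)(P-D)$. The triangle inequality and (2) give
$$\mathbb E\|(1-\beta)V-\beta s\|^2=\|(1-\beta)\alpha z-\beta s\|^2+n(1-\beta)^2D\le n(1+\delta)\Delta.$$
Since $(r_2-1)^2>n(1+\delta)^2\Delta$, the estimate follows from (6) and Fact 1(i).

### D. From one attack vector to all of them

**Lemma 11** (cf. [10], [11]). *Let $F=\sum_if_i$ be a finite sum of bounded nonnegative terms, each a function of at most two of the random variables $x_1,\dots,x_M$. Write $x_J=(x_j)_{j\in J}$. If $\mathbb E[F\mid x_J]\le\eta$ almost surely whenever $|J|\le2n$, then $\mathbb E F^n\le\eta^n$.*

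*Proof.* Let $0\le k<n$. A product $f_{i_1}\cdots f_{i_k}$ is a function of $x_J$ for some $J$ with $|J|\le2k$. Conditioning on $x_J$ gives $\mathbb E[f_{i_1}\cdots f_{i_k}F]\le\eta\,\mathbb E[f_{i_1}\cdots f_{i_k}]$. Summing over $i_1,\dots,i_k$ gives $\mathbb E F^{k+1}\le\eta\,\mathbb E F^k$. ∎

Fix $z\in\mathcal Z$, $s\in\mathcal S$ and $J$ with $|J|\le2n$, and condition on $x_J$. The other codewords remain independent and uniform. We bound the conditional mean of the $m$th summand of $F_{z,s}$, including the factor $1/M$.

- *If $m\in J$*, the factor $\bar w_z(x_m)/M$ is at most $\varepsilon$ by (E1). Inside the bracket, $A_s$ contributes at most $1$ and the indices $j\in J$ at most $2n$. The indices $j\notin J$ contribute at most $\varepsilon\le1$ by (E2). The total is at most $(2n+2)\varepsilon$.
- *If $m\notin J$*, the term with $A_s$ contributes at most $\varepsilon/M$ by (E4). The indices $j\in J$ contribute at most $2n\varepsilon/M$ by (E3). The indices $j\notin J$ contribute at most $\kappa\varepsilon/M$, by (E2) and by (6) with $f=1$.

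Summing over $m$,
$$\mathbb E[F_{z,s}\mid x_J]\le\eta:=\big(2n(2n+2)+1+2n+\kappa\big)\varepsilon.$$
Jensen's inequality and Lemma 11 now give
$$\mathbb E\max_{s\in\mathcal S}F_{z,s}\le\Big(\sum_{s\in\mathcal S}\mathbb E F_{z,s}^n\Big)^{1/n}\le(1+2r_1)\,\eta=2^{-\Omega(n)},$$
uniformly in $z\in\mathcal Z$. By Fubini's theorem, the right side of (5) has mean $2^{-\Omega(n)}$ over the codebook. Some codebook does at least as well as the mean. This proves Lemma 8. ∎

## X. Concluding remarks/future directions

1. Lemma 7 gives more than Theorem 4 needs. For $D<N\le N_0$, letting $Q\uparrow N+\sqrt{N(N-D)}$ yields
$$C\le\frac12\log\frac{P}{N+\sqrt{N(N-D)}}.$$
This is strictly below $C_{\rm rand}$, and at $\sigma=0$ it is Rankin's bound $\frac12\log\frac P{2N}$. A Plotkin-type rate bound of this kind was suggested in [8, Sec. XII].

2. The exact capacity for $D\le N<N_0$ is not determined here. We have also not treated the separate results of [8] on list-decoding, shared keys and secrecy.

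3. Sec. IX-D uses nothing Gaussian beyond (E1)–(E4), the bound $\mathbb E\bar w_z(X)\le\kappa$ and the size of $\mathcal S$. It would be interesting to see what it gives for the general discrete channels of [7].

## Appendix A. Proofs of basic lemmas

*Proof of Fact 1.* Write $V=\mu+\sqrt v\,G$ with $G$ standard Gaussian. Then
$$\|V\|^2-\mathbb E\|V\|^2=v(\|G\|^2-n)+2\sqrt v\,\langle\mu,G\rangle.$$
By the usual $\chi^2$ and Gaussian tail bounds, $\big|\|G\|^2-n\big|\le\delta n/2$ and $|\langle\mu,G\rangle|\le\delta\sqrt n\|\mu\|/2$, except with probability $2^{-\Omega(n)}$. Together with $2\sqrt{nv}\,\|\mu\|\le nv+\|\mu\|^2$, this gives (i).

By the central limit theorem, $\mathbb P(\|G\|^2\le n)\to1/2$. Given this event, $\langle\mu,G\rangle\le0$ with probability at least $1/2$, by the symmetry $G\mapsto-G$. This gives (ii). ∎

*Proof of Lemma 2.* By Fact 1(i), except with probability $2^{-\Omega(n)}$, we have $z\in\mathcal Z$ and $\|z-x\|^2\ge n(1-\delta)v$. In that case
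$$w_z(x)=\Big(1+\frac Pv\Big)^{n/2}\exp\Big(\frac{\|z\|^2}{2(P+v)}-\frac{\|z-x\|^2}{2v}\Big)\le W,$$
which proves (i).

Suppose that a guess equals $j$ with probability $d_j(z)$. The probability that it is correct and $w_z(x)\le W$ is at most
$$\frac1M\sum_j\int W\varphi_{P+v}(z)\,d_j(z)\,dz=\frac WM.$$
For small $\delta$ this tends to zero, and (ii) follows from (i). ∎

*Proof of Lemma 3.* Let $P\ge2N$ and $\theta=2\arcsin\sqrt{N/P}\le\pi/2$. On the sphere of radius $\sqrt{nP}$, take a maximal set of points with pairwise angles greater than $\theta$. Their distances exceed $2\sqrt{nN}$, so nearest-neighbour decoding never errs.

By maximality, the caps of angular radius $\theta$ about these points cover the sphere. The convex hull of each cap lies in a ball of radius $\sqrt{nP}\sin\theta$. Surface area is monotone for convex bodies, so each cap covers at most a fraction $(\sin\theta)^{n-1}$ of the sphere. Hence $M\ge(\sin\theta)^{-(n-1)}$, and $-\log\sin\theta=R_{\rm GV}$. ∎

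## Appendix B. The boundary $N=D$: proof of Proposition 5

The inequality $\frac12\log(P/N)\le C_{\rm rand}$ follows from (2). For the strict inequality, we show that a reliable code of rate near $\frac12\log(P/N)$ lets James locate the codeword with constant probability. He can then symmetrize cheaply.

Fix $Q$ with $N<Q<\min\{P,2N\}$, and $\rho>0$ with $\sqrt{Q/2}+\rho<\sqrt N$. By Fact 1(i), there is a $b>0$ such that
$$\mathbb P\big(\|\mu+g\|^2\le n(\sigma^2+\rho^2/2)\big)\le2^{-bn}\quad\text{whenever }\|\mu\|>\rho\sqrt n.\tag{7}$$
Put
$$R_0=\max\Big\{\frac12\log\frac PN-b,\ \frac12\log\frac PQ\Big\}<\frac12\log\frac PN.$$
Suppose that some codes of rate $R>R_0$ have $P_e\to0$. Fix $\delta>0$ with $\delta\log e<R-R_0$ and $(1+\delta)\sqrt{Q/2}+\rho\le\sqrt N$.

**Step 1: James can guess the message.** Let James sample $(m^*,x^*)$ from the conditional law of $(m,x)$ given $z$, and propose $s=x^*-\alpha z$. Then $y=x+x^*-\alpha z$ is symmetric in the two pairs.

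Let $\mathcal E$ be the event that $\|x-\alpha z\|^2$ and $\|x^*-\alpha z\|^2$ are both at most $nN=nD$. Each condition has probability at least $1/5$, by (3) and Fact 1(ii). They are i.i.d. given $z$, so $\mathbb P(\mathcal E)\ge1/25$. Claim 9 gives
$$\mathbb P(m^*=m)\ge\tfrac1{25}-o(1).$$

**Step 2: James can nearly guess the codeword.** Let $p$ be the density of $z$, and take $w_z$ and $W$ with $v=\sigma^2$. Let $\mathcal G$ be the event that
$$\|z-x^*\|^2\le n(\sigma^2+\rho^2/2),\qquad w_z(x^*)\le W,\qquad p(z)\ge\varphi_{P+\sigma^2}(z)/n.$$
The pair $(x^*,z)$ has the law of $(x,z)$. So the first two conditions fail with probability $o(1)$, by Fact 1(i) and Lemma 2(i). The third fails with probability at most $1/n$.

Consider the reference law under which $(m^*,x^*)$ is a copy of $(m,x)$ independent of $(m,x,z)$. The true law has density $\varphi_{\sigma^2}(z-x^*)/p(z)$ with respect to it, and this density is at most $nW$ on $\mathcal G$. Under the reference law, $m^*=m$ has probability $1/M$, and $g$ is independent of $(m,x,m^*,x^*)$. Applying (7) with $\mu=x-x^*$ gives
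$$\mathbb P\big(m^*=m,\ \|x-x^*\|>\rho\sqrt n\big)\le o(1)+\frac{nW2^{-bn}}{M}=o(1),$$
since $W=e^{\delta n}(P/N)^{n/2}$. By Step 1, $\mathbb P(\|x-x^*\|\le\rho\sqrt n)\ge\frac1{25}-o(1)$.

**Step 3: James symmetrizes.** In a second attack, James draws $x^*$ as above and, with fresh randomness, forms $z_1$ and $c$ as in Sec. VIII-B. He samples $(m',x',x'^*)$ from the conditional law of $(m,x,x^*)$ given $z_1$, and proposes
$$s=x'-\frac{x^*+x'^*}{2}=\frac{x'-x}{2}+\frac{x-x^*}{2}+\frac{x'-x'^*}{2}.$$
Then $y=x+x'-(x^*+x'^*)/2$ is symmetric in the two triples.

Apply Claim 10 with $\xi=z_1$, $u=x-c$, $r^2=n(1+\delta)Q$ and
$$\mathcal T=\{\|u\|\le r,\ \|x-x^*\|\le\rho\sqrt n\}.$$
By Step 2, (3) and Fact 1(i), $\mathbb P(\mathcal T)\ge\frac1{25}-o(1)$. The event $\mathcal H$ is symmetric in the two triples. On it, the case $a=1/2$ of Claim 10 gives
$$\|s\|\le\sqrt n\big((1+\delta)\sqrt{Q/2}+\rho\big)\le\sqrt{nN}.$$
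Since $R>\frac12\log(P/Q)$, Lemma 2(ii) gives $\mathbb P(m'=m)=o(1)$. Claim 9, applied to $\mathcal H$, now yields $2P_e\ge\frac{\delta}{625(1+\delta)}-o(1)$. This contradicts $P_e\to0$, so $C\le R_0$. ∎
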